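\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand\pprec{\prec\mkern-5mu\prec}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that shifted primes have large square divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merikoski (2020) proved that, for any fixed $a\neq 0$, infinitely many of the shifted primes $p-a$ have a square divisor $d^2\geq p^{1/2+1/2000}$. We give a short proof of this theorem. Its core is a Type II estimate valid on the whole interval $[X^{4/9},X^{5/9}]$, for which the only exponential sum bound required is the elementary one for Kloosterman sums modulo $p^2$. With this range Harman's sieve needs only trivial Type I information, and its losses can be bounded by hand. The Weil bound, the $q$-van der Corput method, the large sieve and numerical integration are all avoided.
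\end{abstract}

\maketitle

\section{Introduction}

One way to measure progress towards Landau's problem on primes $p=n^2+1$ is to ask for which $\theta$ there are infinitely many primes $p$ with $p-1$ divisible by a square $d^2\geq p^\theta$. Baier and Zhao \cite{bz} showed that any $\theta<4/9$ is admissible, and Matom\"aki \cite{matomaki} reached any $\theta<1/2$ by combining their large sieve for square moduli with Harman's sieve. Baker \cite{baker} later proved a Bombieri--Vinogradov theorem for square moduli in the same range. Merikoski \cite{merikoski} was the first to go past $1/2$, with the following result.

\begin{theorem}\label{maintheorem}
For every integer $a\neq 0$ there are infinitely many primes $p$ for which $p-a$ has a square divisor
\begin{align*}
d^2\geq p^{1/2+1/2000}.
\end{align*}
\end{theorem}

The proof in \cite{merikoski} is built on three equidistribution estimates, of Types I, I/II and II. Between them they use the Weil bound, the bounds of Cochrane and Zheng, the $q$-van der Corput method, and the large sieve for sparse sets of moduli. They feed into a sieve whose losses are six integrals, of dimension up to six, evaluated by computer. The only other proof we know of is due to Li \cite{li}, who raised $1/2000$ to $1/700$ by inserting the same three estimates into a more elaborate sieve.

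Our purpose is to prove Theorem \ref{maintheorem} without any of these tools. The only facts about primes that we quote are the Prime Number Theorem and its standard consequence, Buchstab's asymptotic formula (\ref{buchasymp}).

\begin{remark}
The parameters below are chosen for ease of checking, and we do not recover Li's exponent. As in \cite{merikoski}, we obtain a lower bound of the expected order for almost all moduli in a suitable family (Theorem \ref{theorem2}). Our family is a different one, and our constant is $0.01$ in place of $0.05$.
\end{remark}

\subsection{Structure of the proof}
We keep the plan of \cite{matomaki,merikoski}. Harman's sieve \cite{harman} reduces the problem to linear (Type I) and bilinear (Type II) sums over $mn\equiv a\,(d^2)$, where $m\sim M$, $n\sim N$ and $MN\asymp X$. The Type II estimate of \cite{merikoski} holds for $M$ between $X^{1/2-\sigma}$ and $X^{1/2+\sigma}$ with $\sigma=1/19.5$, except for a gap around $X^{1/2}$. It is the narrowness of this range, together with the gap, that makes the other two estimates and the long sieve necessary. We obtain $\sigma=1/18$ with no gap. The sieve in Section \ref{harmansection} is then a single iteration of Buchstab's identity, and the Type I estimate in Section \ref{typeisection} just counts integers in a progression.

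The Type II estimate is proved in Section \ref{typeiisection}, using two lemmas from Section \ref{expsumsection}. Our $d$ is a product of a fixed number of primes, which we remove from the modulus one or two at a time. There are two ways of doing so.

The first is the dispersion method with a factor $r^2$ of the modulus kept outside Cauchy--Schwarz, as in Fouvry--Iwaniec \cite{fi}, Zhang \cite{zhang}, Polymath \cite{polymath} and \cite[Section 6]{merikoski}. It leads to an exponential sum over pairs $n_1\equiv n_2\,(r^2)$. In \cite{merikoski} the difference $n_2-n_1$ is summed trivially. We complete both variables instead, a device that Maynard \cite[Section 2]{maynard} used for dense sets of moduli. This gains more than the $q$-van der Corput method does. Moreover the complete sums are then ordinary Kloosterman sums, which are easy to bound because our moduli are squares.

The second way covers the gap, where the diagonal terms in the dispersion method are too large. We cut the bilinear form into small matrices and bound their norms by a sixth moment. A term of this moment cancels as soon as some prime occurs in it only once. This is the usual principle of the trace method; for its use with divisibility conditions see Helfgott and Radziwi\l\l{} \cite{hr}.

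\subsection{Notations}
The integer $a\neq0$ is fixed and $X$ is large in terms of $a$. Following \cite{merikoski}, $A\pprec B$ stands for $|A|\ll_\epsilon X^\epsilon B$ for all $\epsilon>0$, $n\sim N$ stands for $N<n\leq 2N$, and $\eta$ is a small positive constant whose value may change between occurrences. The least prime factor of $n$ is $p^-(n)$, with $p^-(1)=\infty$. The symbol $\E$ denotes the average over a finite set. We put $e_q(x)=e^{2\pi i x/q}$. If $n$ has an inverse $\overline n$ modulo $q$, then $e_q(c/n)$ means $e_q(c\overline n)$; otherwise it means $0$.

We fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[0,2]$, whose Fourier transform $\widehat\psi$ is supported in $[-1,1]$. One may take a large multiple of $|\widehat\varphi|^2$, where $\varphi\geq 0$ is a smooth bump function concentrated near $0$.

\section{Applying Harman's sieve}\label{harmansection}

Put $P:=X^{0.0097}$ and
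\begin{align*}
P_j:=2^jP\quad(1\leq j\leq 20),\qquad P_{21}:=X^{0.0173},\qquad P_{22}:=X^{0.039}.
\end{align*}
Let $\PP_j$ be the set of primes $p\sim P_j$. These sets are disjoint and contain no divisor of $a$. For $J\subseteq\{1,\dots,22\}$ define
\begin{align*}
\DD_J:=\Big\{\prod_{j\in J}p_j:\ p_j\in\PP_j\Big\},\qquad \DD:=\DD_{\{1,\dots,22\}},\qquad D:=X^{0.5006}.
\end{align*}
Every $d\in\DD$ satisfies $D\leq d^2\ll D$. An integer $n$ with $0<|n|\leq X$ has $O(1)$ prime factors in $\PP_j$, and $|\PP_j|\gg P_j/\log X$. For such $n$ we therefore have
\begin{align}\label{gcdaverage}
\E_{d\in\DD_J}1_{(n,d)>1}\pprec 1/P\qquad\text{and}\qquad \E_{d\in\DD_J}\,(n,d)\pprec1.
\end{align}

Since $D\geq(2X)^{1/2+1/2000}$ for large $X$, Theorem \ref{maintheorem} is a consequence of the next statement.

\begin{theorem}\label{theorem2}
With at most $O(|\DD|X^{-\eta})$ exceptions, every $d\in\DD$ satisfies
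\begin{align*}
|\{p\sim X:\ p\equiv a\,(d^2)\}|\geq\frac{X}{100\,d^2\log X}.
\end{align*}
\end{theorem}

We work with the normalized indicator function
\begin{align*}
\delta_d(n):=d^2\,1_{n\equiv a\,(d^2)}.
\end{align*}
Thus $\delta_1=1$, and $\delta_{rq}=\delta_r\delta_q$ when $(r,q)=1$. The sieve takes two inputs.

\begin{prop}[Type I estimate]\label{typei}
We have
\begin{align*}
\E_{d\in\DD}\sum_{m\leq X^{4/9}}\Big|\sum_{n\sim X/m}(\delta_d(mn)-1)\Big|\ll X^{1-\eta}.
\end{align*}
\end{prop}

\begin{prop}[Type II estimate]\label{typeii}
Suppose that $MN\asymp X$ and $X^{4/9}\ll M\ll X^{5/9}$. Uniformly for $|\alpha(m)|,|\beta(n)|\leq1$ we have
\begin{align*}
\E_{d\in\DD}\Big|\sum_{m\sim M}\sum_{n\sim N}\alpha(m)\beta(n)(\delta_d(mn)-1)\Big|\ll X^{1-\eta}.
\end{align*}
\end{prop}

For the rest of this section we assume these propositions and deduce Theorem \ref{theorem2}.

\subsection{Buchstab decomposition}
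Define
\begin{align*}
S(\A^d_m,z):=\sum_{\substack{n\sim X/m\\ p^-(n)\geq z}}\delta_d(mn),\qquad S(\B_m,z):=\sum_{\substack{n\sim X/m\\ p^-(n)\geq z}}1.
\end{align*}
Let $\CC$ be $\A^d$ or $\B$. Then $S(\CC_1,2\sqrt X)$ is a sum over the primes $p\sim X$. Sorting $n$ by its least prime factor gives Buchstab's identity
\begin{align}\label{buchstab}
S(\CC_m,z)=S(\CC_m,1)-\sum_{p<z}S(\CC_{mp},p).
\end{align}
Apply it to $S(\CC_1,2\sqrt X)$ and iterate. This produces terms $(-1)^kS(\CC_m,p_k)$, where $m=p_1\cdots p_k$ and $p_k<\dots<p_1<2\sqrt X$. We stop at such a term if
\begin{align*}
m>X^{4/9},\qquad\text{or}\qquad k=2\ \text{ and }\ p_1p_2^2>X^{5/9},
\end{align*}
and otherwise we expand it again by (\ref{buchstab}).

Let $\MM_I\subseteq[1,X^{4/9}]$ be the set of those $m$ that were expanded. Let $\MM_{II}$ be the set of those $m\in(X^{4/9},X^{5/9}]$ at which we stopped. Any other $m$ at which we stopped has $p_1\cdots p_{k-1}\leq X^{4/9}$, and it exceeds $X^{5/9}$ unless $k=2$. This rules out
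\begin{itemize}
\item $k=1$, because $p_1<2\sqrt X$;
\item $k=3$, because $p_1p_2p_3<p_1p_2^2\leq X^{5/9}$;
\item $k\geq5$, because $p_k<(p_1p_2p_3p_4)^{1/4}\leq X^{1/9}$.
\end{itemize}
The remaining $m$ fall into three sets, on which the following conditions hold:
\begin{align*}
\MM_1:&\quad k=2,\quad p_1\leq X^{4/9},\quad p_1p_2>X^{5/9};\\
\MM_2:&\quad k=2,\quad p_1p_2\leq X^{4/9},\quad p_1p_2^2>X^{5/9};\\
\MM_3:&\quad k=4,\quad p_1p_2p_3\leq X^{4/9},\quad p_1p_2p_3p_4>X^{5/9}.
\end{align*}
In each case $k$ is even, $p_k>X^{1/9}$ and $m\leq X^{8/9}$. Writing $S_i(\CC):=\sum_{m\in\MM_i}S(\CC_m,p^-(m))$, we have shown that
\begin{align}\label{decomposition}
S(\CC_1,2\sqrt X)=\sum_{m\in\MM_I}\mu(m)S(\CC_m,1)+\sum_{m\in\MM_{II}}\mu(m)S(\CC_m,p^-(m))+\sum_{i=1}^3S_i(\CC).
\end{align}

When $\A^d$ is replaced by $\B$, each of the first two sums changes by an amount whose absolute value has average $O(X^{1-\eta})$ over $d\in\DD$. For the first sum this is Proposition \ref{typei}. In the second we split $m$ and $n$ into dyadic ranges with $MN\asymp X$. We then separate the variables in the conditions $mn\sim X$ and $p^-(m)\leq p^-(n)$ by Perron's formula
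\begin{align*}
1_{b\leq c}=\frac1{2\pi i}\int_{1/\log X-iX^3}^{1/\log X+iX^3}\Big(\frac{c+1/2}{b}\Big)^s\frac{ds}s+O(X^{-2}),
\end{align*}
valid for positive integers $b,c\ll X$. This costs a power of $\log X$ and leaves bounded coefficients independent of $d$, so Proposition \ref{typeii} applies.

Since $S_i(\A^d)\geq0$, it follows from (\ref{decomposition}) and Markov's inequality that
\begin{align}\label{lowerbound}
S(\A^d_1,2\sqrt X)\geq S(\B_1,2\sqrt X)-S_1(\B)-S_2(\B)-S_3(\B)-O(X^{1-\eta})
\end{align}
for all $d\in\DD$ outside a set of size $O(|\DD|X^{-\eta})$.

\subsection{Bounding the deficiencies}
Buchstab's function is given by $\omega(u)=0$ for $u<1$ and $\omega(u)=1/u$ for $1\leq u\leq2$, and it is extended continuously by $(u\omega(u))'=\omega(u-1)$ for $u>2$. As $y\to\infty$,
\begin{align}\label{buchasymp}
|\{n\sim y:\ p^-(n)\geq z\}|=(\omega(u)+o(1))\frac y{\log z},\qquad u=\frac{\log y}{\log z},
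\end{align}
uniformly for $u$ in any compact subset of $(1,\infty)$; see \cite[Theorem 7.11]{mv}. For $u$ near $1$ only primes are counted, so the left side is $O(y/\log z)$, and it vanishes if $z>2y$. Put $p_j=X^{x_j}$ and sum over the primes by the Prime Number Theorem. This gives
\begin{align}\label{deficiency}
S_i(\B)\leq(I_i+o(1))\frac X{\log X},\qquad I_i:=\int\omega\Big(\frac{1-x_1-\dots-x_k}{x_k}\Big)\frac{dx_1\cdots dx_k}{x_1\cdots x_{k-1}x_k^2},
\end{align}
where the integral is over those $x_1>\dots>x_k$ that satisfy the conditions listed for $\MM_i$.

All we need about $\omega$ beyond its definition is that
\begin{align}\label{omegabound}
\omega(u)\leq4/7\qquad\text{for }u\geq7/4.
\end{align}
This is clear for $u\leq2$. For $2\leq u\leq3$, concavity of the logarithm gives
\begin{align*}
u\omega(u)=1+\log(u-1)\leq\tfrac47(u-1)+\log\tfrac74<\tfrac47u.
\end{align*}
The differential equation then carries the bound to all larger $u$.

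In $I_1$ and $I_2$ we substitute $t=x_1/x_2$ and $u=(1-x_1-x_2)/x_2$. Then $x_2=1/(1+t+u)$ and $dx_1dx_2=x_2^3\,dt\,du$, so both integrals take the form $\iint\omega(u)\,du\,dt/t$.

\subsubsection{Sum $S_1(\B)$}
The part of the region on which $\omega(u)\neq0$ is
\begin{align*}
1<t<4,\qquad\max\{1,\,5t/4-1\}\leq u<4(1+t)/5.
\end{align*}
Its measure with respect to $du\,dt/t$ is
\begin{align*}
\int_1^4\frac{4t-1}{5t}\,dt-\int_{8/5}^4\frac{5t-8}{4t}\,dt=2\log\frac52-\frac{3+\log4}5<0.9554.
\end{align*}
If $u\leq7/4$, then $t\leq11/5$. Hence (\ref{omegabound}) gives
\begin{align*}
I_1\leq\frac47\cdot0.9554+\log\frac{11}5\int_1^{7/4}\Big(\frac1u-\frac47\Big)du<0.546+0.7885\cdot0.1311<0.65.
\end{align*}

\subsubsection{Sum $S_2(\B)$}
The region is $1<t<3$, $5(1+t)/4\leq u<(4t+13)/5$. Here $u>5/2$, so
\begin{align*}
I_2\leq\frac47\int_1^3\frac{9(3-t)}{20t}\,dt=\frac9{35}(3\log3-2)<0.334.
\end{align*}

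\subsubsection{Sum $S_3(\B)$}
All the $x_j$ exceed $1/9$, so the integrand is at most $9^5$. The variables $y_j=9(x_j-x_{j+1})$ for $j\leq3$ and $y_4=9x_4-1$ are positive and satisfy
\begin{align*}
y_1+2y_2+3y_3+3y_4\leq1<y_1+2y_2+3y_3+4y_4.
\end{align*}
This region is the difference of two nested simplices, and its volume is $\frac1{24}(\frac1{18}-\frac1{24})=\frac1{1728}$. Therefore $I_3\leq9^5\cdot 9^{-4}/1728<0.006$.

\subsubsection{Proof of Theorem \ref{theorem2}}
We have $I_1+I_2+I_3<0.65+0.334+0.006=0.99$, while $S(\B_1,2\sqrt X)=(1+o(1))X/\log X$. The theorem follows from (\ref{lowerbound}) and (\ref{deficiency}). \qed

\section{Incomplete exponential sums}\label{expsumsection}

In this section $M,N\geq1$, and all moduli are bounded by a fixed power of $X$.

\subsection{Preliminaries}
For a function $F$ of period $q$, the Poisson summation formula reads
\begin{align}\label{poisson}
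\sum_{n\in\Z}\psi\Big(\frac nN\Big)F(n)=\frac Nq\sum_{|h|\leq q/N}\widehat\psi\Big(\frac{hN}q\Big)\sum_{x\,(q)}F(x)e_q(hx).
\end{align}
We shall also use the bound, valid for every $H>0$,
\begin{align}\label{gcdsum}
\sum_{0<|h|\leq H}(h,q)\leq\sum_{b\mid q}b\cdot\frac{2H}b\pprec H.
\end{align}
Write $\Kl(h,k;q):=\sum_{x\,(q),\,(x,q)=1}e_q(hx+k\overline x)$ for the Kloosterman sum. The next lemma is classical and goes back to Sali\'e.

\begin{lemma}\label{kloosterman}
If $d$ is squarefree, then $\Kl(h,k;d^2)\pprec d\,(h,k,d)$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem and the divisor bound, it is enough to show that $|\Kl(h,k;p^2)|\leq2p\,(h,k,p)$ for primes $p$. This is trivial if $p\mid(h,k)$. Otherwise replace $x$ by $x(1+py)$, whose inverse is $\overline x(1-py)$, and average over $y$ modulo $p$. Only those $x$ with $hx^2\equiv k\,(p)$ survive, and there are at most $2p$ of them modulo $p^2$.
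\end{proof}

\subsection{Completion in two variables}
The first lemma below serves the dispersion method, and the second serves the sixth moment.

\begin{lemma}\label{pairlemma}
Let $g,s_1,s_2$ be squarefree with $(g,s_1s_2)=1$, and let $c,c_1,c_2$ be integers. Then
\begin{multline*}
\frac{g^2}{N^2}\sum_{n_1\equiv n_2\,(g^2)}\psi\Big(\frac{n_1}N\Big)\psi\Big(\frac{n_2}N\Big)e_{g^2}\Big(\frac c{n_1}\Big)e_{s_1^2}\Big(\frac{c_1}{n_1}\Big)e_{s_2^2}\Big(\frac{c_2}{n_2}\Big)\\
\pprec\frac{(c,g)}g\Big(1+\frac{g^2s_1}N\Big)\Big(1+\frac{g^2s_2}N\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $b$ be a residue class modulo $g^2$. By (\ref{poisson}) with $q=g^2s_i^2$ and the Chinese Remainder Theorem,
\begin{align*}
\sum_{n\equiv b\,(g^2)}\psi\Big(\frac nN\Big)e_{s_i^2}\Big(\frac{c_i}n\Big)=\sum_{|h|\leq g^2s_i^2/N}\lambda_i(h)\,e_{g^2}\big(hb\,\overline{s_i}^{\,2}\big),
\end{align*}
where
\begin{align*}
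\lambda_i(h):=\frac N{g^2s_i^2}\,\widehat\psi\Big(\frac{hN}{g^2s_i^2}\Big)\Kl(h\overline g^{\,2},c_i;s_i^2)
\end{align*}
does not depend on $b$. Estimating $h=0$ trivially and the other terms by Lemma \ref{kloosterman} and (\ref{gcdsum}), we get $\sum_h|\lambda_i(h)|\pprec N/g^2+s_i$. Now sum over the common class $b$ of $n_1$ and $n_2$. The expression in the lemma becomes
\begin{align*}
\frac{g^2}{N^2}\sum_{h_1,h_2}\lambda_1(h_1)\lambda_2(h_2)\Kl\big(h_1\overline{s_1}^{\,2}+h_2\overline{s_2}^{\,2},c;g^2\big),
\end{align*}
and the Kloosterman sum here is $\pprec g\,(c,g)$ by Lemma \ref{kloosterman}.
\end{proof}

\begin{lemma}\label{hyperbolalemma}
Let $s\geq1$ and let $r$ be squarefree with $(r,as)=1$. Let $F$ be a function on $(\Z/s\Z)^2$ with mean zero and $|F|\leq1$. Then
\begin{align*}
\sum_{m,n}\psi\Big(\frac mM\Big)\psi\Big(\frac nN\Big)\delta_r(mn)F(m,n)\pprec r^3s^2+rs(M+N).
\end{align*}
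\end{lemma}

\begin{proof}
Apply (\ref{poisson}) with $q=r^2s$ to both variables, and put $H=q/M$, $K=q/N$. The complete sum at the frequency $(h,k)$ factors as
\begin{align*}
r^2\Kl(h\overline s,ak\overline s;r^2)\sum_{x,y\,(s)}F(x,y)\,e_s\big(\overline r^{\,2}(hx+ky)\big).
\end{align*}
It vanishes for $h=k=0$, and it is always $\pprec r^3s^2(h,k,r)$ by Lemma \ref{kloosterman}. By (\ref{gcdsum}) the total over $|h|\leq H$ and $|k|\leq K$ is
\begin{equation*}
\pprec\frac{MN}{r^4s^2}\,r^3s^2\,(HK+H+K)=r^3s^2+rs(M+N).\qedhere
\end{equation*}
\end{proof}

\section{Type I estimate}\label{typeisection}

If $(m,d)=1$, then $mn\equiv a\,(d^2)$ holds for exactly one class of $n$ modulo $d^2$, and the inner sum in Proposition \ref{typei} is $O(d^2)$. If $(m,d)>1$, then $\delta_d(mn)=0$ and the inner sum is $O(X/m)$. By (\ref{gcdaverage}) the total is $\pprec X^{4/9}D+X/P$, which proves the proposition. \qed

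\section{Type II estimate}\label{typeiisection}

By symmetry we may assume that $N\leq M$, so that $M\gg X^{1/2}$. Extend $\alpha$ and $\beta$ by zero outside $m\sim M$ and $n\sim N$, and put
\begin{align*}
B(d):=\sum_{m,n}\alpha(m)\beta(n)\delta_d(mn).
\end{align*}
Proposition \ref{typeii} asserts that $\E_{d\in\DD}|B(d)-B(1)|\ll X^{1-\eta}$. The next two lemmas allow us to remove prime factors from $d$.

\subsection{Removing primes by dispersion}

\begin{lemma}\label{dispersion}
Let $r$ run over $\DD_J$, where $r^2\asymp R$. Assume one of the following.
\begin{enumerate}
\item[(i)] $u=U=1$, and $v$ runs over $\PP_j$ with $V=P_j$, for some $j\notin J$.
\item[(ii)] $(u,v)$ runs over $\PP_{21}\times\PP_{22}$ with $(U,V)=(P_{21},P_{22})$, and $21,22\notin J$.
\end{enumerate}
Suppose that
\begin{align}\label{conditions}
RUV\ll NX^{-0.0001}\qquad\text{and}\qquad RU^4V^2\ll MX^{-0.0001}.
\end{align}
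Then $\E_{r,u,v}|B(ruv)-B(r)|\ll X^{1-\eta}$.
\end{lemma}

\begin{proof}
In both cases we have
\begin{align}\label{sizes}
U\leq V,\qquad U^3V^5\leq X^{0.2469},\qquad D_1:=RU^2V^2\ll D.
\end{align}
Write $q=uv$ and $|B(rq)-B(r)|=\xi_{r,q}(B(rq)-B(r))$ with $|\xi_{r,q}|=1$. By Cauchy--Schwarz in $r$ and $m$, it suffices to prove that
\begin{align*}
W:=\E_r\sum_m\psi\Big(\frac mM\Big)\Big|\E_q\,\xi_{r,q}\sum_n\beta(n)(\delta_{rq}-\delta_r)(mn)\Big|^2\ll MN^2X^{-\eta}.
\end{align*}
Opening the square gives variables $n_i$ and $q_i=u_iv_i$ for $i=1,2$, and the inner sum
\begin{align}\label{msum}
\sum_m\psi\Big(\frac mM\Big)(\delta_{rq_1}-\delta_r)(mn_1)\,(\delta_{rq_2}-\delta_r)(mn_2).
\end{align}
This splits into four sums involving the products $\delta_{d_1}(mn_1)\delta_{d_2}(mn_2)$ with $d_i\in\{r,rq_i\}$. Put $g=(d_1,d_2)$. Such a product vanishes unless $(n_1,d_1)=(n_2,d_2)=1$ and $n_1\equiv n_2\,(g^2)$. If these conditions hold, it is $g^2[d_1,d_2]^2$ times the indicator function of a single class of $m$ modulo $[d_1,d_2]^2$. We apply (\ref{poisson}) to each of the four sums.

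\smallskip
\textbf{The zero frequency.} Its contribution to (\ref{msum}) is $M\widehat\psi(0)Z$, where $Z$ is the mean value over $m$ of
\begin{align*}
\delta_r(mn_1)\delta_r(mn_2)(\delta_{q_1}(mn_1)-1)(\delta_{q_2}(mn_2)-1).
\end{align*}
If $(q_1,n_1q_2)=1$, then the third factor has mean zero and its period is coprime to the other periods, so $Z=0$. In any case each of the four products has mean at most $g^21_{n_1\equiv n_2\,(g^2)}$, whence $\sum_{n_2\sim N}|Z|\ll N+R(q_1,q_2)^2$. By (\ref{gcdaverage}) and $(q_1,q_2)\ll UV$, the contribution to $W$ is
\begin{align*}
\ll M\,\E_{q_1,q_2}\sum_{n_1\sim N}\big(N1_{(q_1,n_1q_2)>1}+R(q_1,q_2)^2\big)\pprec MN^2\Big(\frac1P+\frac{RUV}N\Big).
\end{align*}
This is acceptable by (\ref{conditions}).

\smallskip
\textbf{The non-zero frequencies.} These occur only when $[d_1,d_2]^2\geq M$. That forces $d_1=rq_1$, $d_2=rq_2$ and $v_1\neq v_2$, since in every other case $[d_1,d_2]^2\ll RU^4V^2=o(M)$. Fix $u_1$ and $u_2$, which may be equal, and write
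\begin{align*}
w=(u_1,u_2),\qquad g=rw,\qquad k_i=u_iv_i/w.
\end{align*}
Then $d_i=gk_i$, and $g,k_1,k_2$ are pairwise coprime. The frequencies $h$ satisfy $|h|\leq H$, where $H\asymp RU^4V^4/(w^2M)$ may be chosen independently of $r,v_1,v_2$. By (\ref{conditions}) and (\ref{sizes}),
\begin{align}\label{Hbounds}
g^2\leq N,\qquad H\ll\frac{D_1U^2V^2}M\ll V^2X^{-0.0001},\qquad HRw^2\ll\frac{D_1^2}M.
\end{align}
The class of $m$ is $a\overline{n_1}$ modulo $g^2k_1^2$ and $a\overline{n_2}$ modulo $k_2^2$. By the Chinese Remainder Theorem, the phase at the frequency $h$ is
\begin{align*}
\Phi_{h,v_1,v_2}(n_1,n_2):=e_{g^2}\Big(\frac{ah}{k_1^2k_2^2n_1}\Big)\,e_{k_1^2}\Big(\frac{ah}{g^2k_2^2n_1}\Big)\,e_{k_2^2}\Big(\frac{ah}{g^2k_1^2n_2}\Big).
\end{align*}
By our convention this vanishes unless $(n_1,d_1)=(n_2,d_2)=1$. We also set $\Phi_{h,v_1,v_2}=0$ if $v_1=v_2$. The non-zero frequencies thus contribute $MN^2\,\E_{u_1,u_2}\E_r\Sigma$ to $W$, where
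\begin{align*}
\Sigma:=\frac{g^2}{N^2}\sum_{n_1\equiv n_2\,(g^2)}\beta(n_1)\overline{\beta(n_2)}\ \E_{v_1,v_2}\sum_{0<|h|\leq H}\xi_{r,q_1}\overline{\xi_{r,q_2}}\,\widehat\psi\Big(\frac{hM}{g^2k_1^2k_2^2}\Big)\Phi_{h,v_1,v_2}(n_1,n_2).
\end{align*}
It remains to show that $\E_r|\Sigma|^2\ll X^{-\eta}$.

As $g^2\leq N$, there are $O(N^2/g^2)$ pairs $n_1,n_2\sim N$ with $n_1\equiv n_2\,(g^2)$. Cauchy--Schwarz over these pairs gives
\begin{align}\label{secondcs}
\E_r|\Sigma|^2\ll\E_{v_1,v_2,v_1',v_2'}\sum_{0<|h|,|h'|\leq H}\E_r|G|,
\end{align}
where
\begin{align*}
G:=\frac{g^2}{N^2}\sum_{n_1\equiv n_2\,(g^2)}\psi\Big(\frac{n_1}N\Big)\psi\Big(\frac{n_2}N\Big)\Phi_{h,v_1,v_2}(n_1,n_2)\overline{\Phi_{h',v_1',v_2'}(n_1,n_2)}.
\end{align*}
Put $\Delta:=h(v_1'v_2')^2-h'(v_1v_2)^2$. This integer does not depend on $r$, and $|\Delta|\leq X$.

For the terms with $\Delta=0$ we use the trivial bound $G\ll1$. By the divisor bound, each triple $(h,v_1',v_2')$ leaves $\pprec1$ choices for $(h',v_1,v_2)$. These terms therefore contribute $\pprec H/V^2\ll X^{-0.0001}$ to (\ref{secondcs}).

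Now let $\Delta\neq0$. We may assume that $v_1\neq v_2$ and $v_1'\neq v_2'$. Put $k_i'=u_iv_i'/w$. Then $G$ is the expression in Lemma \ref{pairlemma}, for some $c_1,c_2$ and for
\begin{align*}
s_i=[k_i,k_i']\ll UV^2,\qquad c\equiv a\big(h\,\overline{k_1k_2}^{\,2}-h'\,\overline{k_1'k_2'}^{\,2}\big)\quad(g^2).
\end{align*}
Multiplying $c$ by the unit $(k_1k_2v_1'v_2')^2$ gives $a\Delta$ modulo $g^2$. Hence $(c,g)/g\leq(\Delta,r)/r$, and by (\ref{gcdaverage}) the average of this over $r$ is $\pprec R^{-1/2}=UVD_1^{-1/2}$. Using (\ref{Hbounds}), and in particular $H^2\ll D_1U^2V^4/M$, we find that these terms contribute
\begin{align*}
\pprec\frac{UV}{D_1^{1/2}}H^2\Big(1+\frac{Rw^2UV^2}N\Big)^2\ll\frac{UV}{D_1^{1/2}}\Big(H^2+\frac{D_1^4U^2V^4}{X^2}\Big)\ll U^3V^5\Big(\frac{D_1^{1/2}}M+\frac{D_1^{7/2}}{X^2}\Big).
\end{align*}
By (\ref{sizes}) and $M\gg X^{1/2}$, this is $\ll X^{0.2469}(X^{-0.2497}+X^{-0.2479})\ll X^{-0.001}$.
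\end{proof}

\subsection{Removing a prime by a sixth moment}
The second condition in (\ref{conditions}) requires $M$ to exceed the modulus. When $M$ is close to $X^{1/2}$, the first prime must therefore be removed differently.

\begin{lemma}\label{sixthmoment}
Suppose that $M\leq X^{0.501}$. Then for every $r\in\DD_{\{2,\dots,22\}}$ we have
\begin{align*}
\E_{p\in\PP_1}|B(rp)-B(r)|\ll X^{1-\eta}.
\end{align*}
\end{lemma}

\begin{proof}
Here $r\asymp X^{0.2406}$ and $N\gg X^{0.499}$. Put $L:=\lfloor X^{0.0177}\rfloor$, so that $Lr^2\leq N\leq M$ and $L\leq P^2$. Since $r^2\leq M$, the weight
\begin{align*}
\nu(m,n):=\psi(m/M)\psi(n/N)\delta_r(mn)
\end{align*}
has total mass $O(X)$. In particular $B(r)\ll X$.

Let $f_p:=\delta_p-(1-1/p)$. The congruence $mn\equiv a\,(p^2)$ has $p^2-p$ solutions, so $f_p(mn)$ has mean zero over $(m,n)\in(\Z/p^2\Z)^2$. Replacing $\delta_p-1$ by $f_p$ changes $B(rp)-B(r)$ by $O(X/P)$. It is thus enough to show, for arbitrary $|\xi_p|\leq1$, that
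\begin{align*}
\Sigma:=\sum_{m,n}\alpha(m)\beta(n)\delta_r(mn)\,\E_p\,\xi_pf_p(mn)\ll X^{1-\eta}.
\end{align*}

Define the $L\times L$ matrices
\begin{align*}
T_p(m,n):=\Big(f_p\big((m+ir^2)(n+jr^2)\big)\Big)_{1\leq i,j\leq L},\qquad T(m,n):=\E_p\,\xi_pT_p(m,n).
\end{align*}
As $L\leq p^2$ and $p\nmid ar$, the part of $T_p$ coming from $\delta_p$ has at most one non-zero entry in each row and in each column. The constant part has operator norm at most $L$. Hence
\begin{align}\label{norm}
\|T_p(m,n)\|\leq p^2+L\ll P^2.
\end{align}

In $\Sigma$ we shift $(m,n)$ by $(ir^2,jr^2)$, which does not change $\delta_r(mn)$, and average over $1\leq i,j\leq L$. This gives
\begin{align*}
\Sigma=\frac1{L^2}\sum_{\substack{0<m\leq2M\\0<n\leq2N}}\delta_r(mn)\sum_{i,j}\alpha(m+ir^2)\beta(n+jr^2)\,T(m,n)_{ij}.
\end{align*}
The inner sum is at most $L\|T(m,n)\|$ in absolute value, and $\|T\|^6\leq\tr\big((TT^*)^3\big)$. H\"older's inequality therefore yields
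\begin{align}\label{holder}
\Big(\frac{|\Sigma|}X\Big)^6\ll\frac1{L^6X}\sum_{m,n}\nu(m,n)\tr\big((TT^*)^3\big)\leq\frac1{L^6X}\,\E_{p_1,\dots,p_6}\Big|\sum_{m,n}\nu(m,n)F(m,n)\Big|,
\end{align}
where $p_1,\dots,p_6$ run over $\PP_1$ and
\begin{align*}
F:=\tr\big(T_{p_1}T_{p_2}^*T_{p_3}T_{p_4}^*T_{p_5}T_{p_6}^*\big).
\end{align*}
By (\ref{norm}) we have $F\ll LP^{12}$. Also $F$ has period $s:=[p_1,\dots,p_6]^2\ll P^{12}$ in each of $m$ and $n$.

A tuple in which no prime occurs exactly once involves at most three distinct primes. Such tuples make up a proportion $\pprec P^{-3}$ of all tuples, and for them we bound the last sum in (\ref{holder}) trivially by $O(XLP^{12})$.

Suppose instead that some prime $p$ occurs exactly once. Then $F$ is a linear combination of the entries of $T_p$, with coefficients that depend only on $(m,n)$ modulo $s/p^2$. Each entry has mean zero modulo $p^2$, so $F$ has mean zero modulo $s$ by the Chinese Remainder Theorem. For these tuples we apply Lemma \ref{hyperbolalemma}. Altogether
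\begin{align*}
\Big(\frac{|\Sigma|}X\Big)^6&\pprec\frac{P^{12}}{L^5}\Big(\frac1{P^3}+\frac{r^3P^{24}}X+\frac{rP^{12}M}X\Big)\\
&\ll X^{0.0279}\big(X^{-0.0291}+X^{-0.0454}+X^{-0.142}\big)\ll X^{-0.0012}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Type II estimate}
Write $d=p_1\cdots p_{22}$ with $p_j\in\PP_j$. We first choose a divisor $r$ of $d$, with $r^2\asymp R$, such that $\E_d|B(d)-B(r)|\ll X^{1-\eta}$. There are three ranges.

\smallskip
\textbf{Range $M\leq X^{0.501}$.} Take $r=d/p_1$ and use Lemma \ref{sixthmoment}. Here $R=X^{0.4812}$ and $N\gg X^{0.499}$.

\smallskip
\textbf{Range $X^{0.501}<M\leq X^{0.537}$.} Take $r=d/p_{22}$ and use Lemma \ref{dispersion}(i). The conditions (\ref{conditions}) hold because
\begin{align*}
R=X^{0.4226},\qquad RUV=X^{0.4616},\qquad N\gg X^{0.463},\qquad RU^4V^2=X^{0.5006}.
\end{align*}

\textbf{Range $X^{0.537}<M\ll X^{5/9}$.} Take $r=d/(p_{21}p_{22})$ and use Lemma \ref{dispersion}(ii). The conditions (\ref{conditions}) hold because
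\begin{align*}
R=X^{0.388},\qquad RUV=X^{0.4443},\qquad N\gg X^{4/9}>X^{0.4444},\qquad RU^4V^2=X^{0.5352}.
\end{align*}

In all three ranges $r^2\ll NX^{-0.01}\leq MX^{-0.01}$. We may therefore remove the prime factors of $r$ one at a time by Lemma \ref{dispersion}(i): at every step both left-hand sides in (\ref{conditions}) are $O(NX^{-0.01})$. After at most $21$ steps we reach $B(1)$, and the triangle inequality gives
\begin{align*}
\E_{d\in\DD}|B(d)-B(1)|\ll X^{1-\eta}.
\end{align*}
This proves Proposition \ref{typeii}, and with it Theorems \ref{theorem2} and \ref{maintheorem}. \qed

\end{document}
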